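\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\allowdisplaybreaks

\begin{document}
\title{Stability and blow-up for one-dimensional relaxation systems with undamped linearly degenerate fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider one-dimensional entropy dissipative balance laws which violate the Shizuta--Kawashima condition only in linearly degenerate fields. We show that this weak form of the condition does not imply global existence: an explicit strictly hyperbolic system has arbitrarily small smooth solutions whose gradient blows up. We then identify the missing condition. Assume that the equilibrium system is strictly hyperbolic and that at most two fields are undamped, or more under a null condition. Then small solutions are global and uniformly Lipschitz if the undamped contact curves through the reference state consist of equilibria. For strictly hyperbolic systems this is an algebraic condition at one point, and it is also necessary for the uniform estimate. The stability proof uses energy estimates with weights generated by the waves of the solution itself.
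\end{abstract}

\section{Introduction}

Consider a hyperbolic system with relaxation
\begin{equation}\label{sys}
u_t+f(u)_x=g(u),\qquad u(x,0)=u_0(x),\qquad x\in\R,\ t>0,
\end{equation}
where $u\in\R^n$ and $g(0)=0$. The source acts on only some of the equations and dissipates a strictly convex entropy. The Shizuta--Kawashima condition \cite{SK} requires that no eigenvector of $Df(0)$ lie in the kernel of $Dg(0)$. Under this condition, small $H^2$ data give global smooth solutions \cite{HN,Y}, whose decay is described in \cite{BHN}.

We call a characteristic field \emph{undamped} if it violates this condition. Weak discontinuities in an undamped genuinely nonlinear field can blow up \cite{LR}. In contrast, a gas in thermal nonequilibrium has an undamped linearly degenerate field and still has global small solutions \cite{YZ}. Lou and Ruggeri \cite{LR} therefore proposed the \emph{weak K-condition}, which exempts the linearly degenerate fields; see \cite{R} for a recent account. Mascia and Natalini \cite{MN} began a general study of such systems. These works leave the following question:
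\begin{quote}
\emph{If every undamped field is linearly degenerate, do small smooth data always give global smooth solutions?}
\end{quote}

The positive answers known to us concern particular models or require additional structure. They include \cite{YZ}, the class treated in \cite{MN}, the Kerr--Debye model \cite{CHN} and two-pressure flows \cite{BCG}. Liu and Qu \cite{LQ,QL} treat one-dimensional systems under restrictions on the interaction of damped and undamped waves. Qu and Wang \cite{QW} treat one undamped family in several dimensions under supplementary degeneracy conditions; see also \cite{BZ,BN}. We know of no earlier counterexample and of no necessary and sufficient condition.

We show that the answer is negative (Theorem \ref{thm3}). What linear degeneracy misses is that a contact wave may leave the equilibrium manifold at second order. It then changes its own speed through the damped fields and steepens in infinite time. Two waves steepened in this way can collide and create a shock in a damped field. Under the hypotheses of Section 2, excluding this mechanism is sufficient for uniform stability (Theorem \ref{thm1}), and for strictly hyperbolic systems it is necessary (Theorem \ref{thm2}).

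The main difficulty in Theorem \ref{thm1} is that undamped waves do not decay, while the diffusion waves have no decay rate for data that are only square integrable. We start from the method of Zheng \cite{Z} for composite waves of the Jin--Xin system, which follows \cite{G,HZ}. There the energy of each family is weighted by a monotone function of the other waves, so that the difference of speeds controls the interactions. We have no background profile, so we take as weights the primitives of the energy densities of the solution's own waves. This gives a functional of Bony's type \cite{Bo}, and requires correcting the densities until all cubic errors disappear. A similar combination of corrected densities and interaction functionals is used for dispersive equations in \cite{IT}. We also use John's wave decomposition \cite{J}, the normalized coordinates of \cite{LZK} and a compensating functional as in \cite{SK}.

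Section 2 states the hypotheses and results, and Section 3 collects some identities. Theorem \ref{thm1} is proved in Section 4, and Theorems \ref{thm2} and \ref{thm3} in Section 5.

\section{Mathematical setting and main results}

Write $u=(m,v)\in\R^{n_1}\times\R^{n_2}$, $\Pi u=m$ and $A=Df$. All functions of $u$ are smooth near $0$, and $f(0)=0$. We use the usual entropy dissipation hypothesis.

\medskip\noindent
\textbf{(H1)} There is an entropy pair $(\eta,\psi)$ with $D^2\eta>0$, $\eta(0)=0$ and $D\eta(0)=0$, such that
\[
g=(0,-LQ),\qquad Q:=\nabla_v\eta,\qquad L(u)+L(u)^T>0 .
\]

The equilibria $\{Q=0\}$ form a graph $u=u^*(m)$. The equilibrium system has the flux $f^*(m)=\Pi f(u^*(m))$.

\medskip\noindent
\textbf{(H2)} The eigenvalues of $A(u)$ have constant multiplicities, and those of $Df^*(0)$ are simple.
\medskip

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$, with repetitions, and put $\mu_j=\lambda_j(0)$. Let $r_j$ be smooth eigenvectors, orthonormal for $D^2\eta$, and let $l_j=r_j^TD^2\eta$. If $A(0)r=\mu r$ and $DQ(0)r=0$, then $r=Du^*(0)\Pi r$ and $Df^*(0)\Pi r=\mu\Pi r$. So each eigenspace of $A(0)$ contains at most one undamped direction. We choose the basis so that these directions are $r_p(0)$, $p\in P$, and denote by $I$ the set of the other indices.

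\medskip\noindent
\textbf{(H3)} (Weak K-condition.) For $p\in P$, $D\lambda_p$ vanishes on the eigenspace of $\lambda_p$, for all $u$ near $0$.

\medskip\noindent
\textbf{(H4)} $l_pD^2f(r_q,r_s)=0$ at $u=0$ for distinct $p,q,s\in P$.
\medskip

Hypothesis (H4) is empty when at most two fields are undamped. The decisive condition is the following.

\medskip\noindent
\textbf{(E)} For each $p\in P$ there is a regular smooth curve $C_p$ through $0$ which is everywhere tangent to the eigenspace of $\lambda_p$ and consists of equilibria.
\medskip

This is a version, for the undamped fields only, of the matching condition in the theory of weakly linearly degenerate systems \cite{K}. Put $\|u\|_*=\|u\|_{H^1}+\|u_x\|_{L^\infty}$. We call the state $0$ \emph{uniformly stable} if there are $\eps_0,C_0>0$ such that every $u_0\in H^2$ with $\|u_0\|_*\le\eps_0$ gives a solution $u\in C([0,\infty);H^2)$ with
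\begin{equation}\label{US}
\sup_{t\ge0}\|u(t)\|_*\le C_0\|u_0\|_* .
\end{equation}

\begin{theorem}\label{thm1}
Assume {\rm(H1)--(H4)} and {\rm(E)}. Then $0$ is uniformly stable, and
\[
\lim_{t\to\infty}\ \sup_x\ \operatorname{dist}\Big(u(x,t),\ \{0\}\cup\bigcup_{p\in P}C_p\Big)=0 .
\]
For $p\in P$, along the $p$-characteristic starting at $\xi$, the solution converges to a point $u_\infty\in C_p$ with $l_p(0)u_\infty=l_p(0)u_0(\xi)+O(\|u_0\|_*^2)$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume {\rm(H1)--(H4)} and let \eqref{sys} be strictly hyperbolic. Then uniform stability of $0$ is equivalent to {\rm(E)}, and also to
\begin{equation}\label{kappa}
\kappa_p:=\sum_{j\ne p}\frac{D\lambda_p\,r_j}{\lambda_p-\lambda_j}\;DQ\,r_j\,\Big|_{u=0}=0\qquad\text{for all }p\in P .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm3}
There is a real analytic, strictly hyperbolic $7\times7$ system with two undamped fields which satisfies {\rm(H1)--(H4)}, with $L$ the identity, and has the following property. For every integer $s\ge0$ and every $\delta>0$ there is $u_0\in C_c^\infty$ with $\|u_0\|_{H^s}+\|u_0\|_{W^{s,1}}\le\delta$ whose smooth solution has a finite lifespan $T^*$, and
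\[
\sup_{t<T^*}\|u(t)\|_{L^\infty}\le\delta,\qquad \limsup_{t\to T^*}\|u_x(t)\|_{L^\infty}=\infty .
\]
\end{theorem}

Some comments on the scope of these results follow. First, Theorem \ref{thm1} needs no integrability or weighted decay of the data. It covers the gas of \cite{YZ}, and also systems with two undamped speeds. One example is the planar viscoelastic string
\[
U_t=V_x,\qquad V_t=\big(\Sigma_r(r,v)\,U/r\big)_x,\qquad v_t=-\Sigma_v(r,v),\qquad r=|U|,
\]
with $U,V\in\R^2$. The hypotheses hold at any equilibrium where $D^2\Sigma>0$, $\Sigma_r>0$, $\Sigma_{rv}\neq0$, and $\Sigma_r/r$ differs from $\Sigma_{rr}$ and from $\Sigma_{rr}-\Sigma_{rv}^2/\Sigma_{vv}$. Indeed, the undamped fields are the two transverse ones, and they preserve $r$ and $v$.

Second, failure of \eqref{kappa} does not always cause blow-up. The Kerr--Debye system has global smooth solutions \cite{CHN}. It has $\kappa_p\ne0$ at zero field, so \eqref{US} fails for it.

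Third, (H2) excludes a diffusion wave with exactly the speed of an undamped wave, as in the non-isentropic Euler equations with friction. We also do not know whether (H4) can be dropped when $|P|\ge3$.

\textbf{Notations.} The $L^2(\R)$ norm is $\|\cdot\|$, and $\iint$ is the integral over $\R\times[0,T]$. Unless stated otherwise, $c$, $C$ and $O(\cdot)$ depend only on the system. We write $r_jF=DF\,r_j$ and $D_j=\p_t+\lambda_j(u)\p_x$. The Lie bracket is $[\cdot,\cdot]$, and coordinate vectors are denoted by $\mathbf e_j$.

\section{Preliminaries}

We use the standard local theory for symmetrizable systems \cite{M}. Data in $H^s$, $s\ge2$, give a unique local solution in $C_tH^s$. It continues, with locally bounded $H^s$ norm, as long as $u$ stays in a compact part of the state domain and $u_x$ stays bounded. By approximation, it suffices to prove a priori estimates for $H^\infty$ solutions.

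Set $w_j=l_ju_x$ and $w_I=(w_i)_{i\in I}$. Then
\begin{equation}\label{Du}
D_ju=g+\sum_k(\lambda_j-\lambda_k)w_kr_k,\qquad l_jg=-(DQ\,r_j)\cdot LQ .
\end{equation}
Regard $l_j$ as a one-form. The identity $(l_ju_x)_t-(l_ju_t)_x=dl_j(u_t,u_x)$ gives John's equations
\begin{equation}\label{John}
\begin{split}
w_{j,t}+(\lambda_jw_j)_x&=(l_jg)_x+dl_j(D_ju,u_x)\\
&=(l_jg)_x+dl_j(g,u_x)+\sum_{i<k}(\lambda_i-\lambda_k)\,l_j[r_i,r_k]\,w_iw_k .
\end{split}
\end{equation}
They hold for any normalization of the dual bases $r_j,l_j$.

\begin{lemma}\label{geo}
Assume {\rm(H1)--(H4)} and let $p\in P$.

{\rm(i)} With $\beta_p=(r_p\cdot\nabla)l_p$ we have $D\lambda_p=-\beta_p(A-\lambda_p)$.

{\rm(ii)} $l_p[r_q,r_s]=0$ at $0$ for distinct $p,q,s\in P$.

{\rm(iii)} $l_p(0)=l_p^*\Pi$, where $l_p^*$ is a left eigenvector of $Df^*(0)$ for $\mu_p$.

{\rm(iv)} If $\lambda_p$ is simple, then $Q=\eta^*\kappa_p$ on the integral curve of $r_p$ through $0$, where $\eta^*=D\eta\,u-\eta$. Hence {\rm(E)} is equivalent to \eqref{kappa} for strictly hyperbolic systems.
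\end{lemma}

\begin{proof}
Differentiating $(A-\lambda_p)r_p=0$ gives $D\lambda_p=l_pD^2f(r_p,\cdot)$. Differentiating $l_p(A-\lambda_p)=0$ along $r_p$ then gives (i). Part (ii) follows from $l_pD^2f(r_q,r_s)=(\lambda_s-\lambda_p)\,l_p(Dr_s)r_q$.

The $v$-components of $l_p(0)$ are $DQ(0)r_p(0)=0$, so $l_p(0)=l_p^*\Pi$. Then $l_p^*Df^*(0)=l_p(0)A(0)Du^*(0)=\mu_pl_p^*$, which is (iii).

For (iv), the functions $\lambda_p$, $F=f-\lambda_pu$ and $\Psi=\psi-\lambda_p\eta$ are constant along $r_p$, and
\[
d\Psi=D\eta\,dF+\eta^*d\lambda_p .
\]
In coordinates $(Z,s)$ with $r_p=\p_s$, these three functions depend only on $Z$. Evaluation at $u=0$ gives $\Psi_Z(0)=0$. Hence $D\eta\,F_Z(0)=-\eta^*\p_Z\lambda_p(0)$ on the whole curve $Z=0$. Since $DF(0)=A(0)-\mu_p$, this says that on the curve
\[
(\mu_p-\mu_j)\,D\eta(u)\,r_j(0)=\eta^*(u)\,(r_j\lambda_p)(0).
\]
Expand $D\eta(u)$ in the basis $l_j(0)$ and take the $v$-components. This gives $Q=\eta^*\kappa_p$. Finally, $\eta^*=s^2/2+O(s^3)$ on the curve.
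\end{proof}

The next lemma is the weighted estimate in the form we need.

\begin{lemma}\label{wt}
Let $\phi_t+\Phi_x=S$ and $\tilde\phi_t+\tilde\Phi_x=\tilde S$ on $\R\times[0,T]$, with all functions smooth, integrable and vanishing as $|x|\to\infty$. Put $M=\sup_t\|\phi\|_{L^1}$ and $\tilde M=\sup_t\|\tilde\phi\|_{L^1}$. Then
\begin{equation}\label{bil}
\Big|\iint(\tilde\phi\,\Phi-\phi\,\tilde\Phi)\Big|\le2M\tilde M+\tilde M\iint|S|+M\iint|\tilde S| ,
\end{equation}
and along every $C^1$ curve $x=\gamma(t)$,
\begin{equation}\label{tr}
\Big|\int_\gamma(\Phi-\dot\gamma\phi)\,dt\Big|\le2M+\iint|S| .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{bil}, multiply the first equation by the weight $\int_{-\infty}^x\tilde\phi$ and integrate. The time derivative of this weight is $-\tilde\Phi+\int_{-\infty}^x\tilde S$. For \eqref{tr}, integrate the first equation over $x<\gamma(t)$.
\end{proof}

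\section{Stability analyses}

In this section we prove Theorem \ref{thm1}. Let $u$ be a smooth solution on $[0,T]$, and put
\[
\eps=\|u_0\|_*,\qquad \delta=\sup_{t\le T}\|u(t)\|_*\ge\eps .
\]
We assume that $\delta$ is below a small constant independent of $T$. Integrating $\eta_t+\psi_x=-Q\cdot LQ$ gives
\begin{equation}\label{ent}
\sup_{t\le T}\|u(t)\|^2+\iint|g|^2\le C\eps^2 .
\end{equation}

Choose $r_p$ tangent to $C_p$, and parametrize $C_p$ as the integral curve $u^p(s)$ of $r_p$ with $u^p(0)=0$. On $C_p$ we have $\lambda_p=\mu_p$ and $f=\mu_pu$. Therefore $m^p=\Pi u^p$ is an integral curve of an eigenvector field of $Df^*$.

Label the other families of $Df^*$ by a new index set $I^*$, and let $m^\alpha(s)$, $\alpha\in I^*$, be their integral curves through $0$. Greek indices run over $P\cup I^*$. The eigenvalues of $Df^*(0)$ are $\nu_\alpha$, so $\nu_p=\mu_p$. Define $a=(a_\alpha)$ by
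\[
m=\sum_\alpha m^\alpha(a_\alpha).
\]
Then $(a,Q)$ are coordinates near $0$, and $C_p$ is the $a_p$-axis. By Lemma \ref{geo}(iii), $da_p(0)=l_p(0)$. With the convention $w_\alpha=0$ for $\alpha\in I^*$, set
\begin{gather*}
b_\alpha=(a_\alpha^2+w_\alpha^2)^{1/2},\qquad B=\sum_{\alpha\ne\beta}b_\alpha b_\beta,\qquad H=|g|+|w_I|+B,\\
d_\alpha=|Q|+\sum_{\beta\ne\alpha}|a_\beta|,\qquad N_p=d_p+\sum_{j\ne p}|w_j| .
\end{gather*}
We shall bound $H$ in $L^2$ of space-time, and $N_p$ in $L^2$ along $p$-characteristics. A smooth function vanishing on the $a_\alpha$-axis is $O(d_\alpha)$. The definitions give
\begin{equation}\label{elem}
\begin{gathered}
b_\alpha d_\alpha+b_pN_p\le C(B+\delta H),\qquad B\le C\delta N_p,\qquad H\le CN_p,\\
|u|\,b_\alpha b_\beta b_\gamma\le CH^2\quad\text{for distinct }\alpha,\beta,\gamma .
\end{gathered}
\end{equation}

Suppose that $F(u^p(s))$ is linear in $s$ for every $p\in P$. Then $r_pF=r_pF(0)+O(d_p)$. Since also $\lambda_p=\mu_p+O(d_p)$, we get
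\begin{equation}\label{der}
\begin{split}
F_x&=\sum_jr_jF(0)\,w_j+O(B+\delta H),\\
F_t&=-\sum_j\mu_j\,r_jF(0)\,w_j+O(|g|+B+\delta H).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{der2}
a_{\alpha,x}=w_\alpha+O(H),\qquad a_{\alpha,t}=-\nu_\alpha w_\alpha+O(H),\qquad g_x=O(H).
\end{equation}
Formula \eqref{der} also applies to $z_i=l_i(0)\big(u-\sum_pu^p(a_p)\big)$, $i\in I$. These functions vanish on every $C_p$ and satisfy $dz_i(0)=l_i(0)$.

\subsection{Energy estimates}

\subsubsection{Estimate for the damped fields}

Apply \eqref{der} to $l_ig$ in \eqref{John}. For $i\in I$ this gives
\begin{equation}\label{wi}
D_iw_i=\sum_{k\in I}K_{ik}w_k+O(B+\delta H),\qquad K_{ik}=-(DQ\,r_i)\cdot L\,DQ\,r_k\big|_{u=0}.
\end{equation}
Let $K^\flat$ be the matrix obtained from $K$ by keeping only the entries with $\mu_i=\mu_k$. The map $DQ(0)$ is injective on the span of the $r_i(0)$, $i\in I$, with a given eigenvalue. Hence
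\begin{equation}\label{Kb}
w_I\cdot K^\flat w_I\le-c|w_I|^2 .
\end{equation}

\begin{lemma}\label{damp}
We have
\[
\sup_{t\le T}\|w_I\|^2+\iint|w_I|^2\le C\eps\delta+C\iint H(|g|+B+\delta H).
\]
\end{lemma}

\begin{proof}
Put $M_{ik}=(K_{ik}+K_{ki})/(2(\mu_i-\mu_k))$ if $\mu_i\ne\mu_k$, and $M_{ik}=0$ otherwise. This matrix is skew-symmetric. Up to errors bounded by $C\int H(|g|+B+\delta H)\,dx$, formulas \eqref{wi} and \eqref{der} give
\begin{gather*}
\frac{d}{dt}\frac12\|w_I\|^2=\int w_I\cdot Kw_I,\\
\frac{d}{dt}\int\sum M_{ik}z_iz_{k,x}=2\int\sum M_{ik}z_{i,t}z_{k,x}=-\int w_I\cdot(K-K^\flat)w_I .
\end{gather*}
Add these identities and use \eqref{Kb}. By \eqref{ent}, $\|z\|\|z_x\|\le C\eps\delta$.
\end{proof}

\subsubsection{Correction of the energy densities}

\begin{lemma}\label{nf}
For $p\in P$ there are smooth functions $\Theta_1,\Theta_2$ vanishing on $C_p$, and a smooth function $\sigma_p=a_p(1+O(d_p))$ with $d\sigma_p=l_p$ at the points of $C_p$, such that
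\begin{align}
\p_x\lambda_p&=D_p\Theta_1+O(N_p^2),\label{n1}\\
D_p(e^{-\Theta_2}w_p)&=O(N_pH),\label{n2}\\
D_p\sigma_p&=\sum_{q\in P\setminus\{p\}}(\lambda_p-\lambda_q)(r_q\sigma_p)\,w_q+O(d_pH)=O(N_p^2).\label{n3}
\end{align}
\end{lemma}

\begin{proof}
The function $DQ\,r_p$ vanishes on $C_p$, and so does its derivative along $r_p$. Hence \eqref{Du} and \eqref{der2} give
\begin{equation}\label{lpg}
|l_pg|+|\beta_pg|\le Cd_p|g|,\qquad |(l_pg)_x|\le CN_pH,\qquad |D_pu|\le CN_p .
\end{equation}

Let $\vartheta$ be any smooth one-form. At the points of $C_p$ the form $\vartheta-(\vartheta r_p)l_p$ annihilates the tangent, so it equals $\sum_{\alpha\ne p}c_\alpha(a_p)\,da_\alpha+c(a_p)\cdot dQ$ there. Put
\[
\Theta[\vartheta]=\sum_{\alpha\ne p}c_\alpha(a_p)a_\alpha+c(a_p)\cdot Q .
\]
Then $\vartheta-d\Theta[\vartheta]=(\vartheta r_p)l_p+O(d_p)$. Since $l_pD_pu=l_pg$, it follows that
\begin{equation}\label{line}
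\vartheta D_pu=D_p\Theta[\vartheta]+O(N_p^2).
\end{equation}
By Lemma \ref{geo}(i), $\p_x\lambda_p=\beta_pD_pu-\beta_pg$. This proves \eqref{n1} with $\Theta_1=\Theta[\beta_p]$.

Next, \eqref{John} reads
\[
D_pw_p=w_p\big(dl_p(D_pu,r_p)-\p_x\lambda_p\big)+(l_pg)_x+dl_p(D_pu,u_x-w_pr_p).
\]
Both arguments in the last term are combinations of the vectors $w_qr_q$, $q\in P\setminus\{p\}$, up to $O(H)$. By Lemma \ref{geo}(ii), this term is $O(N_pH)$ plus terms $O(|u||w_qw_s|)$ with $p,q,s$ distinct. The latter are $O(N_pH)$ too, because $|u|\le C(b_p+d_p)$. By \eqref{line} and \eqref{n1}, the factor multiplying $w_p$ has the form $D_p\Theta_2+O(N_p^2)$. Since $|w_p|N_p\le CH$, we get \eqref{n2}.

Finally let $\sigma_p=a_p-\Theta[da_p]$, so that $d\sigma_p=l_p$ on $C_p$. The coefficients of $\Theta[da_p]$ vanish at $a_p=0$ because $da_p(0)=l_p(0)$. Thus $\sigma_p=a_p(1+O(d_p))$. Now \eqref{n3} follows from $D_p\sigma_p=l_pg+(d\sigma_p-l_p)D_pu$.
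\end{proof}

\begin{lemma}\label{dens}
For every $\alpha\in P\cup I^*$ there are smooth functions $\phi_\alpha,\Phi_\alpha$ of $(u,u_x)$ such that
\begin{gather}
\phi_{\alpha,t}+\Phi_{\alpha,x}=O(H^2),\label{d1}\\
|\phi_\alpha-b_\alpha^2|+|\Phi_\alpha-\nu_\alpha b_\alpha^2|\le C\delta b_\alpha^2+Cb_\alpha(|g|+B).\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: cubic terms.} For distinct $\alpha,\beta,\gamma$, \eqref{der2} gives
\begin{equation}\label{cub}
\begin{split}
(\p_t+\nu_\alpha\p_x)(a_\alpha a_\beta a_\gamma)
={}&(\nu_\alpha-\nu_\beta)a_\alpha a_\gamma w_\beta\\
&+(\nu_\alpha-\nu_\gamma)a_\alpha a_\beta w_\gamma+O(H^2).
\end{split}
\end{equation}
A constant multiple of the right side can thus be removed from the equation of any of the three densities, by a correction compatible with \eqref{d2}. In particular, $a_\alpha a_\beta w_p$ can be removed if its indices are distinct and one of $\alpha,\beta$ lies in $I^*$.

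Let $R(u)$ vanish on the $a_\alpha$-axis and on the $a_p$-axis, where $p\in P$ and $p\ne\alpha$. On the plane of these two axes, $R=O(|a_\alpha a_p|)$. Taylor's formula in the other variables and \eqref{elem} give
\begin{equation}\label{two}
a_\alpha R\,w_p=\sum_{\gamma\ne\alpha,p}\frac{\p R}{\p a_\gamma}(0)\,a_\alpha a_\gamma w_p+O(H^2).
\end{equation}

\emph{Step 2: $\alpha\in I^*$.} We have $m_t+f^*(m)_x=\Xi_x$, where $\Xi=f^*(m)-\Pi f(u)=O(|g|)$. Therefore
\[
a_{\alpha,t}+\sum_\beta A^*_{\alpha\beta}(a)\,a_{\beta,x}=\nabla_ma_\alpha\cdot\Xi_x ,
\]
where $A^*_{\alpha\beta}$ vanishes on the $a_\beta$-axis if $\beta\ne\alpha$. Multiply by $2a_\alpha$. Since $|a_{\alpha,x}|+|a_\alpha||u_x|\le CH$, the right side becomes $(2a_\alpha\nabla_ma_\alpha\cdot\Xi)_x+O(H^2)$.

Write $A^*_{\alpha\beta}(a)=A^*_{\alpha\beta}(a_\alpha\mathbf e_\alpha)+R_\beta(a)$. The first summands contribute
\[
\p_x\Big(\int_0^{a_\alpha}2sA^*_{\alpha\alpha}(s\mathbf e_\alpha)\,ds+\sum_{\beta\ne\alpha}2a_\alpha A^*_{\alpha\beta}(a_\alpha\mathbf e_\alpha)\,a_\beta\Big)+O(H^2).
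\]
Since $R_\beta=O(d_\alpha)$, the second summands contribute $\sum_{p\in P}2a_\alpha R_pw_p+O(H^2)$. Each $R_p$ vanishes on the axes $\alpha$ and $p$. So these terms are removed by Step 1.

\emph{Step 3: $\alpha=p\in P$.} Put $\phi=e^{-\Theta_1}(\sigma_p^2+e^{-2\Theta_2}w_p^2)$. By Lemma \ref{nf} and \eqref{elem},
\[
\phi_t+(\lambda_p\phi)_x=2\sum_{q\in P\setminus\{p\}}a_pR^qw_q+O(H^2),\qquad
R^q=e^{-\Theta_1}\frac{\sigma_p}{a_p}(\lambda_p-\lambda_q)\,r_q\sigma_p .
\]
The smooth function $R^q$ vanishes on $C_p$, where $d\sigma_p=l_p$. It also vanishes on $C_q$, where $\sigma_p=0$. Apply \eqref{two}. The terms with $\gamma\in I^*$ are removed by Step 1. The others add up to
\[
2\sum_{\substack{q,s\in P\setminus\{p\}\\ q\ne s}}c_{qs}(\mu_p-\mu_q)\,a_pa_sw_q,\qquad c_{qs}=(r_sr_q\sigma_p)(0).
\]
By Lemma \ref{geo}(ii), $c_{qs}-c_{sq}=l_p[r_s,r_q](0)=0$. So the terms $(q,s)$ and $(s,q)$ together form a multiple of the right side of \eqref{cub} with $(\alpha,\beta,\gamma)=(p,q,s)$. They are removed as well.
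\end{proof}

\subsubsection{The weighted estimate}

\begin{proposition}\label{L2}
We have
\begin{equation}\label{Hest}
\iint H^2\le C(\eps\delta+\delta^4),\qquad \sup_{t\le T}\|u\|_{H^1}^2\le C(\eps\delta+\delta^3).
\end{equation}
\end{proposition}

\begin{proof}
For $\alpha\ne\beta$, \eqref{d2} gives $\|\phi_\alpha\|_{L^1}\le C\delta^2$ and
\[
\phi_\beta\Phi_\alpha-\phi_\alpha\Phi_\beta=(\nu_\alpha-\nu_\beta)\,b_\alpha^2b_\beta^2+O(\delta H^2).
\]
The $\nu_\alpha$ are distinct, so \eqref{bil} yields $\iint B^2\le C\delta^4+C\delta\iint H^2$. Combine this with \eqref{ent} and Lemma \ref{damp}. Young's inequality and the smallness of $\delta$ give the first estimate.

Lemma \ref{damp} now bounds $\|w_I\|$. To bound $\|w_p\|$, integrate \eqref{d1}. By \eqref{d2} and \eqref{ent}, $\int\phi_p$ differs from $\|b_p\|^2$ by $O(\eps\delta+\delta^3)$.
\end{proof}

\subsection{Pointwise estimates}

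\begin{lemma}\label{trace}
Along every $p$-characteristic $\gamma$, $p\in P$, we have $\int_\gamma N_p^2\,dt\le C\delta^2$.
\end{lemma}

\begin{proof}
By \eqref{der2} and \eqref{Hest},
\begin{equation}\label{gtr}
\int_\gamma|g|^2dt\le2\int_0^T\|g\|\|g_x\|\,dt\le C\delta^2 .
\end{equation}
For $\alpha\ne p$ apply \eqref{tr} to \eqref{d1}. Since $\nu_\alpha\ne\mu_p$ and $B\le C\delta N_p$, we get
\[
\int_\gamma b_\alpha^2\,dt\le C\delta^2+C\delta^2\int_\gamma N_p^2\,dt .
\]
For $i\in I$, \eqref{wi} gives $(w_i^2)_t+(\lambda_iw_i^2)_x=O(H^2)$. If $\mu_i\ne\mu_p$, then \eqref{tr} yields $\int_\gamma w_i^2\,dt\le C\delta^2$.

Let $W$ collect the remaining $w_i$, $i\in I$, for which $\lambda_i\equiv\lambda_p$. By \eqref{wi} and \eqref{Kb},
\[
D_p|W|^2+c|W|^2\le C\sum_{i\in I,\ \mu_i\ne\mu_p}w_i^2+C\delta^2N_p^2 .
\]
Integrate along $\gamma$, add the estimates, and absorb $C\delta^2\int_\gamma N_p^2\,dt$.
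\end{proof}

\begin{proposition}\label{Linf}
We have $\sup_{t\le T}\|u_x\|_{L^\infty}\le C(\sqrt{\eps\delta}+\delta^2)$.
\end{proposition}

\begin{proof}
For $p\in P$, \eqref{n2} and Lemma \ref{trace} give $|w_p|\le C(\eps+\delta^2)$. For $i\in I$ set
\[
\tilde w_i=w_i-\sum_{k\in I,\ \mu_k\ne\mu_i}\frac{K_{ik}}{\mu_i-\mu_k}\,z_k .
\]
By \eqref{der}, $D_iz_k=(\mu_i-\mu_k)w_k+O(|u|+\delta^2)$. Hence
\[
D_i\tilde w_i=\sum_{k\in I}K^\flat_{ik}\tilde w_k+O(|u|+\delta^2).
\]
This system couples only components with the same characteristics. So \eqref{Kb} gives $|w_I|\le C(\eps+\sup|u|+\delta^2)$. Finally, $\sup|u|\le C\sqrt{\eps\delta}$ by \eqref{ent}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Propositions \ref{L2} and \ref{Linf} give $\delta^2\le C(\eps\delta+\delta^3)$. Thus $\delta\le C_0\eps$ whenever $\delta$ is small. A continuity argument gives global existence and \eqref{US}, and the estimates above hold with $T=\infty$.

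The functions $Q$ and $a_\alpha a_\beta$, $\alpha\neq\beta$, are square integrable on $\R\times[0,\infty)$. So is $a_\alpha^3$ for $\alpha\in I^*$, because $\|a_\alpha^3\|\le C\|a_\alpha\|^2\|a_{\alpha,x}\|\le C\|H\|$. All these functions are Lipschitz in $(x,t)$, so they tend to zero uniformly in $x$. This proves the first limit.

Along a $p$-characteristic, $d_p$ is Lipschitz and square integrable, so it tends to zero. By \eqref{n3} and Lemma \ref{trace}, $\sigma_p$ has total variation $O(\eps^2)$ there. Since $\sigma_p=l_p(0)u+O(|u|^2)$, the last assertion follows. \qed

\section{Instability analyses}

Fix $\chi\in C_c^\infty(\R)$ with support $[0,1]$, such that $0<\chi\le1$ on $(0,1)$ and $\chi'<0$ on $(1/2,1)$.

\subsection{Proof of Theorem \ref{thm2}}

By Theorem \ref{thm1} and Lemma \ref{geo}(iv), it remains to exclude that \eqref{US} holds while $\kappa_p\ne0$ for some $p\in P$. Assume both, and take
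\[
u_0=\rho_0\,r_p(0),\qquad \rho_0(x)=\eps\chi(x)+\eps^{3/2}\langle x\rangle^{-1}\sin(x/\sqrt\eps),\qquad \langle x\rangle=\sqrt{1+x^2}.
\]
Then $\|u(t)\|_*\le C\eps$ for all $t$, and \eqref{ent} holds. Fix $\tau_0>0$ and let $T=\tau_0\eps^{-2}$. In the next lemma and in Step 1 below, constants may depend on $\tau_0$. Constants called $c_1$ and $C_1$ do not.

We now use linear coordinates. Let $z_i=l_i(0)u$. Let $a_\alpha$ be the components of $m$ in an eigenbasis of $Df^*(0)$, with $a_q=l_q(0)u$ for $q\in P$. Redefine
\[
B=|u|^2+|u_x|^2,\qquad H=|g|+|w_I|+B,
\]
and put
\[
\rho=a_p,\qquad N=\eps^2+|g|+\sum_{\alpha\ne p}|a_\alpha|+\sum_{j\ne p}|w_j| .
\]

\begin{lemma}\label{slow}
Let $\gamma(t;\xi)$ be the $p$-characteristic starting at $\xi$, and $J=\p_\xi\gamma$. On $[0,T]$,
\[
\int_\gamma N^2dt\le C\eps^2,\qquad C^{-1}\le J\le C,\qquad \rho J=\rho_0(\xi)+O(\eps^2).
\]
\end{lemma}

\begin{proof}
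With the new $B$, \eqref{der} holds for every smooth $F$, by freezing coefficients at $0$. Hence \eqref{der2}, \eqref{wi} and Lemma \ref{damp} remain valid. Since $\iint B^2\le C\eps^4T$, we get $\iint H^2\le C\eps^2$.

We check that \eqref{d1} and \eqref{d2} also remain valid. For $\alpha\in I^*$ we have $a_{\alpha,t}+\nu_\alpha a_{\alpha,x}=R_x$ with $R=O(|g|+B)$, and $a_\alpha R_x=(a_\alpha R)_x+O(H^2)$.

For $q\in P$ we have
\[
(\p_t+\mu_q\p_x)a_q^2=-2a_q\,l_q(0)\big(A(u)-A(0)\big)u_x .
\]
Up to $O(H^2)$, this is a linear combination of terms $a_qa_\beta w_s$ with $s\in P$. By (H4), in each term the set $\{q,\beta\}$ contains at most one element $s'$ of $P\setminus\{s\}$. Take $\nu=\mu_{s'}$, or any $\nu\ne\mu_s$ if there is no such element. Then $(\p_t+\nu\p_x)(a_qa_\beta a_s)$ is a nonzero multiple of $a_qa_\beta w_s$ up to $O(H^2)$. So the term can be removed.

Similarly, \eqref{Du}, \eqref{John}, (H3) and Lemma \ref{geo}(ii) give
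\[
(w_q^2)_t+(\lambda_qw_q^2)_x=\sum_{s\in P\setminus\{q\}}c_sw_sw_q^2+O(H^2)
\]
with constants $c_s$. These terms are removed by means of
\[
(a_sw_q^2)_t+(\lambda_qa_sw_q^2)_x=(\mu_q-\mu_s)w_sw_q^2+O(H^2).
\]

The bound on $\int_\gamma N^2dt$ now follows from \eqref{tr} and \eqref{gtr} as in Lemma \ref{trace}, using $\int_\gamma B^2dt\le C\eps^4T$. Since $|\p_x\lambda_p|\le CN$ and $\int_\gamma N\,dt\le C$, the function $\log J$ is bounded.

Finally $u=\rho\,r_p(0)+O(N)$, so $l_p(u)-l_p(0)=\rho\beta_p(u)+O(N)$. Also $(A-\lambda_p)u_x=O(N)$. By Lemma \ref{geo}(i),
\[
D_p\rho=\big(l_p(u)-l_p(0)\big)(A-\lambda_p)u_x=-\rho\,\p_x\lambda_p+O(N^2).
\]
This gives the formula for $\rho J$.
\end{proof}

\emph{Step 1: passage to the limit.} Let $y=x-\mu_pt$ and $\tau=\eps^2t$. Parametrize the integral curve of $r_p$ through $0$ as $u^p(\rho)$, with $l_p(0)u^p(\rho)=\rho$. Then $\zeta=u-u^p(\rho)$ is $O(N)$ and lies in $\ker l_p(0)$. With $G=Dg(0)$, Lemma \ref{geo}(iv) gives
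\begin{gather*}
f-\mu_pu=(A(0)-\mu_p)\zeta+O(\eps N),\qquad \lambda_p-\mu_p=D\lambda_p(0)\zeta+O(\eps N),\\
g=G\zeta+\rho^2k+O(\eps N),\qquad k=\big(0,-\tfrac12L(0)\kappa_p\big)\ne0 .
\end{gather*}

By Lemma \ref{slow}, the flows $Y^\eps(\xi,\tau)=\gamma-\mu_pt$ are uniformly bi-Lipschitz in $\xi$ and uniformly H\"older in $\tau$. Moreover $\zeta/\eps^2$ is bounded in $L^2_{\rm loc}$, and the velocity $(\lambda_p-\mu_p)/\eps^2$ is bounded in $L^2_\tau H^1_{y,\rm loc}$. Take a sequence $\eps\to0$, diagonal in $\tau_0$, along which $Y^\eps\to Y$ locally uniformly, $\zeta/\eps^2\rightharpoonup\hat\zeta$ and $g/\eps^2\rightharpoonup\hat g$. The $H^1$ bound lets us pass to the limit in the equation of the flow, so
\[
Y_\tau=D\lambda_p(0)\,\hat\zeta(Y,\tau).
\]

The functions $\rho/\eps$ are uniformly bounded and uniformly Lipschitz in $y$. By the formula for $\rho J$, for each $\tau$ they converge locally uniformly to the density $\hat\rho$ of the image of $\chi\,d\xi$ under $Y(\cdot,\tau)$. Thus $|\hat\rho|\le C_1$, $\int\hat\rho\,dy=\int\chi$, and $\hat\rho$ is supported in $[Y(0,\tau),Y(1,\tau)]$. Divide \eqref{sys} by $\eps^2$ and use \eqref{ent}. In the limit,
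\begin{equation}\label{lim}
(A(0)-\mu_p)\hat\zeta_y=\hat g=G\hat\zeta+\hat\rho^2k,\qquad \int_0^\infty\|\hat g\|^2d\tau\le C_1 .
\end{equation}

The oscillating part of the data bounds the compression. Take two consecutive zeros of $\rho_0$ near a point $\xi\notin[0,1]$. Let $\ell=O(\sqrt\eps)$ be the distance between their characteristics at a time $t\le T$. The integral of $\rho$ between these characteristics has modulus $(2+o(1))\eps^2\langle\xi\rangle^{-1}$. On the other hand, $\rho=O(\eps^2)$ at the endpoints and $|\rho_x|\le C_1\eps$. So this modulus is at most $C_1\eps\ell^2+O(\eps^{5/2})$, and $\ell\ge c_1\sqrt\eps\,\langle\xi\rangle^{-1/2}$. Summing over such intervals and letting $\eps\to0$, we get, with a new $c_1$,
\begin{equation}\label{low}
Y_\xi(\xi,\tau)\ge c_1\langle\xi\rangle^{-1/2}\qquad\text{for a.e. }\xi\notin[0,1]\text{ and all }\tau\ge0 .
\end{equation}

\emph{Step 2: the velocity is localized.} Let $\mathsf R$ be the inverse of $A(0)-\mu_p$ on $\ker l_p(0)$. This space contains $\{0\}\times\R^{n_2}$. Let $\mathsf M$ be the restriction of $G\mathsf R$ to $\{0\}\times\R^{n_2}$. By \eqref{lim},
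\begin{equation}\label{ode}
\hat g_y=\mathsf M\hat g+(\hat\rho^2)_y\,k .
\end{equation}

The matrix $\mathsf M$ has no eigenvalue on the imaginary axis. Indeed, let $\mathsf Me=i\omega e$ with $\omega$ real, and put $z=\mathsf Re$. Then $Gz=i\omega(A(0)-\mu_p)z$. Multiply by $\bar z^TD^2\eta(0)$ and take real parts. This gives $DQ(0)z=0$, so $z=Du^*(0)\Pi z$. Hence $(Df^*(0)-\mu_p)\Pi z=\Pi e=0$. By (H2), $z$ is a multiple of $r_p(0)$. Since $l_p(0)z=0$, we get $z=0$.

So $\p_y-\mathsf M$ has an exponentially decaying fundamental solution $\mathcal G$, and $\hat g=\p_y\big(\mathcal G*(\hat\rho^2k)\big)$ for a.e. $\tau$. By \eqref{lim}, $\hat\zeta$ equals $\mathsf R\,\mathcal G*(\hat\rho^2k)$ plus a function of $\tau$ alone. After a $\tau$-dependent translation of $y$, which is zero at $\tau=0$, we have
\begin{equation}\label{vel}
|Y_\tau|\le C_1\exp\big(-c_1\operatorname{dist}(Y,\operatorname{supp}\hat\rho(\cdot,\tau))\big).
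\end{equation}

\emph{Step 3: the pulse spreads.} Let $R=R(\tau)\ge1$ be the maximum of $|Y(0,s)|$ and $|Y(1,s)|$ over $s\le\tau$. Test \eqref{ode} with a function equal to $y$ on $[-R,R]$ whose $H^1$ norm is $O(R^{3/2})$. Together with conservation of mass, this gives
\[
c_1R^{-1}\le\int\hat\rho^2dy\le C_1R^{3/2}\|\hat g\| .
\]
Since $R$ is nondecreasing, \eqref{lim} yields $\tau\le C_1R(\tau)^5$.

There are therefore times $\tau$, with $R$ arbitrarily large, at which $Y(1,\tau)=R$ or $Y(0,\tau)=-R$. The two cases are symmetric, so assume the first. By \eqref{vel} and $\tau\le C_1R^5$, the trajectory starting at $R+R^{1/4}$ has moved by less than $1$. Hence
\[
Y(R+R^{1/4},\tau)-Y(1,\tau)\le R^{1/4}+1 .
\]
By \eqref{low}, the left side is at least a fixed multiple of $R^{1/2}$. This contradiction proves Theorem \ref{thm2}. \qed

\subsection{Proof of Theorem \ref{thm3}}

\subsubsection{Construction of the system}

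We start from the elastic string
\[
U_t=V_x,\qquad V_t=(|U|U)_x,\qquad U,V\in\R^2,
\]
near $U=\mathbf e_1$, $V=0$. Its transverse fields have speeds $\pm\sqrt{|U|}$ and eigenvectors $r_\pm=(U^\perp,\mp\sqrt{|U|}\,U^\perp)$. They are linearly degenerate. Its longitudinal fields have speeds $\pm\sqrt{2|U|}$ and eigenvectors $(U,\mp\sqrt{2|U|}\,U)$. They are genuinely nonlinear. The bracket
\begin{equation}\label{br}
[r_+,r_-]=(0,-2\sqrt{|U|}\,U)
\end{equation}
has a nonzero component along each longitudinal eigenvector.

The quantities $\mathcal E=|V|^2/2+(|U|^3-1)/3$ and $U\cdot V$ are conserved densities. So in the local coordinates
\[
y=(U_2,\ V_2,\ \mathcal E+U_1-1,\ U\cdot V+V_1)
\]
the string is a system $y_t+F(y)_x=0$ with $F(0)=0$. It has the entropy $E=\mathcal E-U_1+1$, whose flux $\Psi$ we normalize by $\Psi(0)=0$. To leading order,
\begin{equation}\label{lin}
F\approx-(y_2,y_1,y_4,2y_3),\qquad E\approx\tfrac12y_1^2+\tfrac12y_2^2+\tfrac14y_3^2+\tfrac18y_4^2 .
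\end{equation}

The transverse curves through the base state are $U=(\cos\varphi,\sin\varphi)$, $V=\mp(U-\mathbf e_1)$. In the new coordinates they are the lines $y=\rho\,\mathbf b_\pm$, where $\mathbf b_\pm=(1,\mp1,0,0)$ and $\rho=\sin\varphi$. On these lines $E=2(1-\cos\varphi)$ and
\begin{equation}\label{on}
F=\pm y,\qquad \Psi=\pm E,\qquad DE\,y-E=-4E_{y_3}=\omega(\rho):=\frac{2}{\sqrt{1-\rho^2}}-2 .
\end{equation}
To check the value of $E_{y_3}$, take $dU_2=dV_2=0$. Then
\[
dE=(1-\cos\varphi)(\pm dV_1-dU_1),\qquad \pm dy_4-dy_3=2\cos\varphi\,(\pm dV_1-dU_1).
\]

We add three relaxing variables $v_\iota$, $\iota\in\{0,+,-\}$. Put $c_0=0$, $c_\pm=\pm2$ and
\[
y^0=y+4\mathbf e_3,\qquad y^\pm=\tfrac12(y\pm F),\qquad E^0=E,\qquad E^\pm=\tfrac12(E\pm\Psi),
\]
so that $dE^\iota=DE\,dy^\iota$. Our system for $u=(m,v)\in\R^4\times\R^3$ is
\begin{equation}\label{ex}
\begin{gathered}
m_t+\Big(F+\sum_\iota c_\iota v_\iota y^\iota\Big)_x=0,\qquad v_{\iota,t}+c_\iota v_{\iota,x}=-Q_\iota,\\
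\text{where}\qquad m=y+\sum_\iota v_\iota y^\iota,\qquad Q_\iota=v_\iota+E^\iota-DE\,y^\iota .
\end{gathered}
\end{equation}
An entropy pair is
\[
\eta=E+\sum_\iota\big(v_\iota E^\iota+\tfrac12v_\iota^2\big),\qquad \psi=\Psi+\sum_\iota c_\iota\big(v_\iota E^\iota+\tfrac12v_\iota^2\big).
\]
Indeed $d\eta=DE\,dm+\sum Q_\iota\,dv_\iota$, and the same identity holds for the fluxes. By \eqref{lin}, $\eta$ has a nondegenerate minimum at $0$. Thus (H1) holds with $L$ the identity.

In the variables $(y,v)$, the first equation of \eqref{ex} reads
\[
\Big(1+\sum v_\iota Dy^\iota\Big)y_t+\Big(DF+\sum c_\iota v_\iota Dy^\iota\Big)y_x=\sum Q_\iota y^\iota .
\]
Both matrices are affine functions of $DF$. So the eigenvectors of \eqref{ex} are those of the string together with the $\p_{v_\iota}$. The speeds of the string are changed by an increasing M\"obius map depending only on $v$. Linear degeneracy, genuine nonlinearity and \eqref{br} are therefore preserved. The speeds at $0$ are $0,\pm1,\pm\sqrt2,\pm2$.

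At $0$ we have $dQ_\pm=dv_\pm$ and $dQ_0=dv_0-2\,dy_3$. So exactly the two transverse fields are undamped. At equilibrium $m\approx(y_1,y_2,9y_3,y_4)$, so the equilibrium speeds are $\pm1$ and $\pm\sqrt2/3$. Hence (H2)--(H4) hold.

By \eqref{on}, the ansatz $y=\rho\,\mathbf b_+$, $v_0=0$, $v_+=v$ solves \eqref{ex} exactly, provided that
\begin{equation}\label{red}
((1+v)\rho)_t+((1+2v)\rho)_x=0,\qquad v_t+2v_x=\omega(\rho)-v,
\end{equation}
and $v_-$ is any solution of $v_{-,t}-2v_{-,x}=-v_-$. The mirror statement holds for $y=\rho\,\mathbf b_-$.

\subsubsection{Steepening of one pulse}

\begin{lemma}\label{pulse}
Fix a small $\eps>0$ and a sign $\varsigma$. For large $T$ put $\theta=1/T$. There are numbers $h,d>0$ and a global smooth solution of \eqref{red}, with $\rho(\cdot,0)\in C_c^\infty$ and $v(\cdot,0)=0$, with the following properties.

{\rm(a)} $|\rho|\le\eps$ and $|v|+|v_x|\le C\eps^2$. For every $s$, $\limsup_{T\to\infty}\|\rho(\cdot,0)\|_{W^{s,1}}\le C_s\eps$.

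{\rm(b)} $\theta^4d\le h\le2\theta^4d$, and $d=O(\theta^k)$ for every $k$.

{\rm(c)} $\rho=0$ for $x\ge-h/2$, $t\le T$.

{\rm(d)} $\displaystyle\int_{-d}^0\big|\p_x\big(\rho(x,T)-\varsigma\theta\chi(2+x/h)\big)\big|\,dx\le C\theta^2$.

\noindent The function $v$ and the numbers $h,d$ do not depend on $\varsigma$.
\end{lemma}

\begin{proof}
In the variable $\xi=x-t$, \eqref{red} becomes
\[
((1+v)\rho)_t+(v\rho)_\xi=0,\qquad v_t+v_\xi=\omega-v .
\]
Take $v(\cdot,0)=0$ and
\[
\rho_0(\xi)=\eps\chi(\xi)+\varsigma a\,\chi\big((\xi-2)/\theta^4\big),
\]
with $0<a\le\eps$ to be chosen. Let $X_s(t)$ be the trajectory of $D=\p_t+\frac{v}{1+v}\p_\xi$ starting at $s$, and $J=\p_sX_s$. Along it,
\[
\frac{D((1+v)J)}{(1+v)J}=\frac{\omega-v}{1+v}=\frac{\omega}{1+v}-\dot X_s,\qquad D\rho=-\rho\,\frac{\omega-v}{1+v}.
\]
Hence
\begin{equation}\label{exact}
(1+v)J=e^{s-X_s}\Omega,\qquad \rho=\frac{\rho_0(s)\,e^{X_s-s}}{\Omega},\qquad \Omega=\exp\int_0^t\frac{\omega}{1+v}\,dt'\ge1 .
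\end{equation}

\emph{Global bounds.} Let $\eps'>\eps$. As long as $|\rho|\le\eps'$, we have $0\le v<\omega(\eps')$, so $D|\rho|<0$ wherever $|\rho|=\eps'$. Thus $|\rho|\le\eps$ and $0\le v\le\omega(\eps)$. The function $W=Dv=\omega-v-v_\xi/(1+v)$ satisfies
\[
W_t+W_\xi=-W+\omega'(\rho)D\rho+\frac{\omega-v}{1+v}(\omega-v-W).
\]
Therefore $|v_\xi|\le C\eps^2$. Then $\rho_\xi$ satisfies a linear equation with bounded coefficients along $D$, and the solution is global.

\emph{The front advances.} For $0<s\le1$ put $Z_s=e^{X_s}+\int_{-\infty}^{X_s}e^\xi v\,d\xi$. Then $e^{X_s}\le Z_s\le2e^{X_s}$, and
\[
\dot Z_s=\int_{-\infty}^{X_s}e^\xi\omega(\rho)\,d\xi .
\]
For $0<s'<s$, the integral of $(1+v)\rho$ over $[X_{s'},X_s]$ is a positive constant. Since $\omega\ge\rho^2$, the Cauchy--Schwarz inequality gives $\dot Z_s\ge c(s,s',\eps)Z_{s'}$. By iteration, $Z_1\ge c_{k,\eps}t^k$ for every $k$.

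The solution to the left of the slow characteristic $X_2$ does not depend on the second bump of $\rho_0$, and neither does $X_2$. We may therefore define
\[
\Lambda=e^{2-X_2(T)},\qquad a=\theta\Lambda,\qquad d=\frac\Lambda2,\qquad h=\frac{\theta^4\Lambda}{1+v(X_2(T),T)} .
\]
Since $X_2\ge X_1$, we have $\Lambda=O(\theta^k)$ for every $k$. This proves (a) and (b). By \eqref{exact}, the interval $[X_1(T),X_2(T)]$, on which $\rho(\cdot,T)=0$, has length at least $d$.

\emph{The second bump is compressed.} Let $2\le s\le2+\theta^4$ and $t\le T$. As long as $\Omega\le2$ on this range, \eqref{exact} gives $J\le2$, and
\[
\rho=\varsigma a\,e^{X_2(t)-2}\,\chi\big((s-2)/\theta^4\big)\,\Gamma,\qquad \Gamma=\Omega^{-1}e^{(X_s-X_2)-(s-2)}.
\]
Here $ae^{X_2(t)-2}\le\theta$. So $|\rho|\le C\theta$ and $\log\Omega\le C\theta^2T=C\theta$. These bounds therefore hold up to time $T$, and $\Gamma=1+O(\theta)$. Moreover,
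\[
|\p_t\p_s\log\Omega|\le C\theta^2\big(\theta^{-4}+|\p_s\log\Omega|\big),
\]
so Gronwall's inequality gives $|\Gamma_s|\le C\theta^{-3}$. At time $T$ we have $\rho=\varsigma\theta\,\chi((s-2)/\theta^4)\,\Gamma$ and $J=h\theta^{-4}(1+O(\theta))$.

Translate $x$ so that the trajectory $s=2$ is at $x=-2h$ at time $T$. The last two formulas give (d). They also give (c), because all trajectories move to the right.
\end{proof}

\subsubsection{Collision of two pulses}

Let $(\rho^+,v_+)$ be the solution of Lemma \ref{pulse} with sign $+$. Let $(\rho^-,v_-)$ be the reflection in $x$ of the solution with a sign $\varsigma$ to be chosen. By (c), the supports of $\rho^\pm$ are disjoint on $[0,T]$. Thus
\[
y=\rho^+\mathbf b_++\rho^-\mathbf b_-,\qquad v_0=0,
\]
together with $v_\pm$, solve \eqref{ex} on $[0,T]$. By (a) and Sobolev embedding, the data are as small as required if $\eps$ is small and $T$ is large.

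Move the origin of time to $T$, and put $t_1=h\theta^{-3}\le2\theta d$. We show that the solution stays of size $O(\eps)$ but cannot remain smooth up to $t_1$.

All speeds are less than $3$ in modulus. In $|x|\ge3t$ the solution is therefore given by \eqref{red} or its mirror image, and it is $O(\eps)$ there. It remains to study the trapezoid
\[
\Delta=\{(x,t):\ |x|\le d-3t,\ 0\le t\le t'\},
\]
for any $t'\le t_1$ within the lifespan. We work in the variables $(y,v)$. Let $\bar u$ be the state at $x=t=0$. It has $y=0$, $v_0=0$ and $v_+=v_-$, so its string speeds are $\pm\bar c$ and $\pm\sqrt2\,\bar c$ for some $\bar c$ close to $1$. Let $i$ denote the field with speed near $\sqrt2$. Normalize the eigenvectors by $r_i\lambda_i=1$ and $r_\pm y_1=1$. At $t=0$ we then have $w_\pm=\rho^\pm_x$ and $w_i=0$.

For a solution of $w_t+(\lambda_jw)_x=S$, put
\[
[w]=\int_{-d}^d|w(x,0)|\,dx+\iint_\Delta|S| .
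\]
We use the standard estimates for such equations \cite{J,Ho}. The integral of $|w|$ over a time slice of $\Delta$ is at most $[w]$. Its time integral along a curve in $\Delta$ whose speed stays away from $\lambda_j$ is at most $C[w]$. For two different families, $\iint_\Delta|w\tilde w|\le C[w][\tilde w]$. These follow as in Lemma \ref{wt} from $|w|_t+(\lambda_j|w|)_x\le|S|$, since waves can only leave through the sides of $\Delta$.

Let $S_j$ be the right side of \eqref{John}. Then $|S_j|\le C\sum_k|w_k|+C\sum_{k\ne k'}|w_kw_{k'}|$. At $t=0$, the $L^1(-d,d)$ norms of $w_\pm$ are $O(\theta)$, and those of the other components are $O(d)$. Recall that $d+t_1=O(\theta^k)$ for every $k$. A continuity argument in $t'$ gives
\begin{equation}\label{bv}
\begin{gathered}
|u-\bar u|\le C\theta\ \text{ in }\Delta,\qquad \iint_\Delta|S_j|\le C\theta^2,\\
[w_\pm]\le C\theta,\qquad [w_j]\le C\theta^2\quad(j\ne\pm).
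\end{gathered}
\end{equation}
The first bound follows by integrating $du$ along a side of $\Delta$ and then along a time slice. In particular, $u=O(\eps)$ as long as it is smooth and $t\le t_1$.

Suppose that $u$ is smooth up to $t_1$, and take $t'=t_1$. Define $\zeta_\pm$ by $D_\pm\zeta_\pm=0$ and $\zeta_\pm(x,0)=2\pm x/h$. The functions
\[
w_+^0=\theta\,\p_x\chi(\zeta_+),\qquad w_-^0=\varsigma\theta\,\p_x\chi(\zeta_-)
\]
solve $w_t+(\lambda_\pm w)_x=0$. By (d) and \eqref{bv}, $[w_\pm-w_\pm^0]\le C\theta^2$. The supports of $w^0_\pm$ meet only for $t\le3h$. For such times and $|x|\le Ch$,
\[
\zeta_\pm=2+(\pm x-\bar ct)/h+O(\theta).
\]

Let $x_1(t)<x_2(t)$ be the $i$-characteristics starting at $-(\sqrt2+\frac1{10})h$ and at $0$. They stay in $\Delta$. The map $(x,t)\mapsto(\zeta_+,\zeta_-)$ is injective, and its Jacobian has modulus $-(\lambda_+-\lambda_-)\zeta_{+,x}\zeta_{-,x}$. Up to a set of area $O(\theta)$, the image of the strip $x_1<x<x_2$ meets $[0,1]^2$ in the triangle
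\[
\mathcal T=\Big\{\zeta_\pm\le1,\quad(\sqrt2+1)(1-\zeta_+)+(\sqrt2-1)(1-\zeta_-)\le\tfrac15\Big\}\subset\big(\tfrac12,1\big]^2 .
\]
For $t\ge3h$ we conclude that
\[
\int_0^t\!\!\int_{x_1}^{x_2}(\lambda_+-\lambda_-)\,w_+w_-\,dx\,dt'=-\varsigma\theta^2\iint_{\mathcal T}\chi'(\zeta_+)\chi'(\zeta_-)\,d\zeta+O(\theta^3).
\]
The integral over $\mathcal T$ is a positive constant.

Now put $M(t)=\int_{x_1}^{x_2}w_i\,dx$, which equals $\int_0^t\int_{x_1}^{x_2}S_i$. By \eqref{bv}, all terms of $S_i$ other than the $w_+w_-$ term contribute $O(\theta^3)$. By \eqref{John} and \eqref{br}, the coefficient of $(\lambda_+-\lambda_-)w_+w_-$ in $S_i$ is bounded away from zero, and it is constant up to $O(\theta)$. We can thus choose $\varsigma$ so that
\[
M(t)\le-c\theta^2\quad(3h\le t\le t_1),\qquad |M(t)|\le C\theta^2\quad(0\le t\le 3h).
\]

The width $\ell=x_2-x_1$ satisfies
\[
\dot\ell\le M+C\sum_{j\ne i}\int_{x_1}^{x_2}|w_j|\,dx .
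\]
The curves $x_1+\sigma\ell$, $0\le\sigma\le1$, are transversal to all fields $j\ne i$. So the time integral of the last term is at most $C\theta\sup\ell$. This gives first $\sup\ell\le Ch$, and then
\[
\ell(t_1)\le Ch-c\theta^2t_1=(C-c/\theta)\,h<0
\]
for large $T$. But characteristics of a smooth solution cannot cross.

The lifespan is therefore at most $T+t_1$, and $u=O(\eps)$ throughout it. By the continuation criterion, $u_x$ is unbounded. Theorem \ref{thm3} is proved. \qed

\end{document}
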